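\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\mhyp}{\mathcal{M}_{g,n}^{\mathrm{hyp}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{Volumes of moduli spaces of hyperbolic surfaces with geodesic boundary and arbitrary cone angles}
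\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we find the Weil-Petersson volume of every moduli space of hyperbolic surfaces with geodesic boundary components, cusps and cone points, with no restriction on the lengths or the angles. We prove that the volume is finite and express it as a finite sum of explicit integrals of Mirzakhani's polynomials. We deduce that Mirzakhani's polynomial, evaluated at imaginary lengths for the cone points, gives the volume up to sign asymptotically in large genus. The error term is optimal up to a logarithmic factor.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For $2g-2+n>0$ and $\bL=(L_1,...,L_n)\in\{\br_{\geq0}\cup i\,\br_{>0}\}^n$, consider the moduli space
\begin{align*}
\mhyp(\bL)=\big\{\Sigma\mid\ &\Sigma\text{ a connected oriented hyperbolic surface of genus }g\\
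&\text{with labelled boundary components of types }L_1,...,L_n\big\}/\text{isometry}.
\end{align*}
A boundary component of type $L_j$ is a closed geodesic of length $L_j$ if $L_j>0$, a cusp if $L_j=0$, and an interior cone point of angle $\theta_j$ if $L_j=i\theta_j$. The moduli space has dimension $2d$, where $d=3g-3+n$.

The Weil-Petersson form $\omega$ is the pull-back under holonomy of Goldman's symplectic form \cite{GolSym} on the relative $PSL(2,\br)$ character variety. We normalise it by Wolpert's formula $\omega=\sum d\ell_i\wedge d\tau_i$ \cite{WolWei}. If no cone angle is a multiple of $2\pi$, then holonomy is a local diffeomorphism, see \cite{MonPoi}, and $\omega$ is symplectic. Otherwise the holonomy extends over one of the cone points, and $\omega^d=0$. The volume is the orbifold integral
\[\Vol(\mhyp(\bL))=\int_{\mhyp(\bL)}\frac{|\omega^d|}{d!}.\]

For real $\bL$, Mirzakhani \cite{MirSim} showed that the volume is a polynomial $V_{g,n}(\bL)$ in the $L_j^2$. Anagnostou and Norbury \cite{ANoVol} asked how this polynomial is related to the volume for general $\bL$. The answer is known in the following cases.
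\begin{enumerate}[label=(\Roman*)]
\item \label{small} If every cone angle is less than $\pi$, then the volume is $V_{g,n}(\bL)$, whatever the lengths of the boundary geodesics. This follows from the McShane identity of Tan, Wong and Zhang \cite{TWZGen}, see also \cite{DNoWei,JLiRec}.
\item If there is no boundary geodesic, and each angle and each sum of two angles is less than $2\pi$, then the main theorem of \cite{ANoVol} states that $\omega$ extends to $\overline{\modm}_{g,n}$ as a closed current of class
\begin{equation}\label{ANclass}
[\omega]=2\pi^2\kappa_1-\tfrac12\sum_j\theta_j^2\psi_j.
\end{equation}
Hence the volume is again $V_{g,n}(\bL)$.
\item \label{walls} If there is no boundary geodesic, then the volume is piecewise polynomial. For angles below $2\pi$ this is due to Anagnostou, Mullane and Norbury \cite{AMNWei}, whose argument also allows sufficiently short boundary geodesics, see also \cite{ETuDil}. For arbitrary angles it was predicted by Sauvaget \cite{SauFla}, and a formula has recently been obtained by Tan, Wang and Zhang \cite{TWZWei}.
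\end{enumerate}
Neither method covers surfaces which have both boundary geodesics and large cone angles. The proof of \ref{small} needs pants decompositions, which may fail to exist. The other results need a compactification by nodal curves. It is shown in \cite{ANoVol} that a cone point of angle greater than $\pi$ can run into a boundary geodesic, so that the moduli space acquires a boundary of real codimension one. When the angle exceeds $2\pi$, the limiting boundary is not even convex.

In this paper we treat all $\bL$ at once. The first result is that the volume is always finite, and grows in the lengths no faster than Mirzakhani's polynomial.

\begin{theorem}\label{finite}
For any $\bL\in\{\br_{\geq0}\cup i\,\br_{>0}\}^n$,
\[\Vol(\mhyp(\bL))\leq C_{g,n}\big(1+\max_j\mathrm{Re}\,L_j\big)^{6g-6+2n}\]
where $C_{g,n}$ depends only on $g$ and $n$.
\end{theorem}

To calculate the volume we use geodesic rays in place of a pants decomposition. For each cone point choose an integer $N_j>\theta_j/\pi$, and put $N=\sum N_j$. Send out $N_j$ equally spaced rays from the $j$th cone point at unit speed. Stop each ray when it meets the boundary or a point which some ray has already visited. The ray $a$ then has length $t_a$ and ends at an angle $\beta_a$, at position $s_a$ along a ray or a boundary geodesic. The combinatorial type of the result is a \emph{ray diagram} $\Gamma$, and the parameters lie in a convex polyhedron $\Delta_\Gamma\subset\br^{3N}$.

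The rays cut the surface into \emph{faces} $F$, which have convex boundary and no cone points. The holonomy around a boundary component of a face is an explicit product of $2\times2$ matrices in the parameters. Put
\[S(L)=\frac{\sinh(L/2)}{L/2},\qquad W_{g,n}(\bL)=\frac{V_{g,n}(\bL)}{\prod_jS(L_j)}.\]
A face of type $(g_F,n_F)$ with negative Euler characteristic is given the weight $W_F=W_{g_F,n_F}(\ell_1,...,\ell_{n_F})$, where the $\ell_i\geq 0$ are the translation lengths of its boundary holonomies. The weights of discs and annuli are delta functions. The precise definitions are in Section~\ref{sec:diagrams}.

\begin{theorem}\label{formula}
For any $\bL\in\{\br_{\geq0}\cup i\,\br_{>0}\}^n$ with no cone angle in $2\pi\bz$,
\begin{equation}\label{main}
\Vol(\mhyp(\bL))=\prod_{j=1}^n|S(L_j)|\ \sum_\Gamma\int_{\Delta_\Gamma}\prod_FW_F\ \prod_{a=1}^N\sin\beta_a\,dt_a\,ds_a\,d\beta_a
\end{equation}
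where the sum is over the finite set of ray diagrams of genus $g$.
\end{theorem}

For the excluded angles the volume is zero, as noted above. Every term of \eqref{main} is non-negative, Mirzakhani's polynomials are evaluated only at real lengths, and the dimension of the integrals does not depend on $g$. These properties lead to an answer to the question of \cite{ANoVol} in large genus, over the whole range of $\bL$.

\begin{theorem}\label{large}
For any fixed $\bL\in\{\br_{\geq0}\cup i\,\br_{>0}\}^n$ with no cone angle in $2\pi\bz$,
\[\Vol(\mhyp(\bL))=|V_{g,n}(\bL)|\left(1+O\Big(\frac{\log^2g}{g}\Big)\right)\qquad\text{as }g\to\infty.\]
\end{theorem}

\begin{corollary}\label{limit}
For every $\bL\in\{\br_{\geq0}\cup i\,\br_{>0}\}^n$,
\[\lim_{g\to\infty}\frac{\Vol(\mhyp(\bL))}{V_{g,n}(\mathbf{0})}=\prod_{L_j>0}\frac{\sinh(L_j/2)}{L_j/2}\prod_{L_j=i\theta_j}\frac{|\sin(\theta_j/2)|}{\theta_j/2}.\]
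\end{corollary}

The error in Theorem~\ref{large} cannot be improved to $o(1/g)$. If $\theta_1,\theta_2<2\pi$ and $\phi=\theta_1+\theta_2-2\pi>0$, then by \cite[Theorem 1]{AMNWei} the volume exceeds $V_{g,2}(i\theta_1,i\theta_2)$ by $\int_0^\phi V_{g,1}(i\theta)\theta\,d\theta$, which has relative size of order $1/g$. We expect that the logarithms can be removed, but we do not prove this. Note also that our results concern volumes, and give no analogue of the class \eqref{ANclass}. We do not evaluate the integrals \eqref{main} in closed form, so in the absence of boundary geodesics the formulae in \ref{walls} remain more explicit. The proofs do not use those formulae.

Several of the tools come from earlier work. Following a geodesic until it first meets itself is the idea behind the identities of McShane \cite{McSSim} and Mirzakhani \cite{MirSim}. In the Euclidean plane, our system of rays is the motorcycle graph of Eppstein and Erickson \cite{EErRai}. The description of the volume form by Haar measure, and its behaviour under gluing, are due to Witten \cite{WitQua}. The proof of finiteness adapts Penner's expression \cite{PenWei} for $\omega$, and the flip algorithm for Delaunay triangulations of cone surfaces \cite{GGLDis}.

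In Section~\ref{sec:measure} we describe the Weil-Petersson measure and prove Theorem~\ref{finite}. The decomposition along rays and the proof of Theorem~\ref{formula} are in Section~\ref{sec:rays}. In Section~\ref{sec:large} we prove Theorem~\ref{large}, by comparing \eqref{main} with the same formula for small angles. Appendix~\ref{oneray} shows how a single ray produces the kernel of Mirzakhani's recursion.

\section{Weil-Petersson measure}\label{sec:measure}

In this section we express the Weil-Petersson measure in a form that behaves well under cutting along arcs, and prove that it is finite. From now on $n\geq1$ and no cone angle lies in $2\pi\bz$.

The holonomy of $\Sigma\in\mhyp(\bL)$ is irreducible over $\bc$. This is clear if there are no cone points. Otherwise the holonomy contains a non-trivial rotation about some $z\in\bh$, and if it were reducible it would fix $z$. Then $\Sigma$ would have no cusp or boundary geodesic, and all cone points would develop to $z$. This is impossible for the two ends of a geodesic segment between cone points.

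\subsection{Framed surfaces}

Identify $G=PSL(2,\br)$ with the unit tangent bundle of $\bh$. Right multiplication by
\[\sT_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad \sR_\phi=\begin{pmatrix}\cos\frac\phi2&\sin\frac\phi2\\-\sin\frac\phi2&\cos\frac\phi2\end{pmatrix}\]
moves a vector forward by $t$, respectively turns it to the left by $\phi$. Normalise the Haar measure $dh$ to be area times angle. Then
\begin{equation}\label{haar}
h=\sT_t\sR_\phi\sT_{-s}\quad\Rightarrow\quad dh=|\sin\phi|\,dt\,ds\,d\phi.
\end{equation}
Write $\delta(h)$ for the delta function at the identity with respect to $dh$. A smooth measure times a product of delta functions denotes the quotient, or Leray, measure on the submanifold that they cut out.

Put $u(h)=2\tr h$, using a local lift to $SL(2,\br)$ which has positive trace when $h$ is not elliptic. On hyperbolic elements, Weyl's integration formula reads
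\begin{equation}\label{weyl0}
dh=4\sinh^2(\ell/2)\,d\ell\,d\kappa=2\sinh(\ell/2)\,du\,d\kappa
\end{equation}
where $\ell$ is the translation length and $\kappa$ is the measure on oriented axes obtained by dividing Haar measure by arclength. We also use it in the following form. If $h=\exp\xi\neq1$ and $\xi$ has eigenvalues $\pm L/2$, then near the line $\{c_0\exp(x\xi)\}$ of solutions $c$ of $chc^{-1}=h'$,
\begin{equation}\label{weyl}
\delta(chc^{-1}h'^{-1})\,dc=\delta(u(h)-u(h'))\,\frac{dx}{|S(L)|}.
\end{equation}
This holds for elliptic $h$ by the same Jacobian calculation, and for parabolic $h$ by continuity.

A \emph{framing} of $\Sigma$ is a choice of a point on each boundary geodesic, a direction at each cone point, and a geodesic running out of each cusp. Each choice determines a unit tangent vector in the developed picture, where for a cusp we take the tangent to the horocycle of length one. With respect to this vector the boundary holonomy is an element $A_j=\exp\xi_j$ that depends only on $L_j$. The choices at the $j$th boundary component form a circle, an orbit of $\exp(x_j\xi_j)$ for $x_j\in\br/\bz$. Framed surfaces have no automorphisms. Denote their moduli space by $\widehat{\modm}_{g,n}(\bL)$.

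Regard $\Sigma$ as a compact surface with a base point on each of its $n$ boundary circles. A framing gives a holonomy homomorphism from the fundamental groupoid to $G$. The groupoid is free, so the space of homomorphisms is a power of $G$, and its Haar measure does not depend on the choice of basis. Multiply this measure by $\prod_j\delta(h_{\partial_j}A_j^{-1})$, where $\partial_j$ is the $j$th boundary loop. These constraints are transverse because the holonomy is irreducible. Pulling back by holonomy defines a measure $\mu$ on $\widehat{\modm}_{g,n}(\bL)$.

For any collection of disjoint arcs $e$ between base points which cuts $\Sigma$ into discs $D$,
\begin{equation}\label{lattice}
\mu=\prod_edh_e\prod_D\delta(h_{\partial D})
\end{equation}
where $h_{\partial D}$ is a word in the $h_e$ and the $A_j$. To see this, take a spanning tree of the dual graph, with one extra vertex for the outside of $\Sigma$. The delta functions successively eliminate the edges of the tree, and the remaining arcs and boundary loops form a basis of the groupoid.

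The next lemma is due to Witten. We include a proof to fix the constants.

\begin{lemma}[\cite{WitQua}]\label{witten}
We have $\displaystyle\mu=\frac{|\omega^d|}{d!}\prod_j\frac{dx_j}{|S(L_j)|}$. In particular the total mass of $\mu$ is
\[Z_g(\bL):=\frac{\Vol(\mhyp(\bL))}{\prod_j|S(L_j)|},\]
which equals $W_{g,n}(\bL)$ for real $\bL$.
\end{lemma}
\begin{proof}
Let $\mu_0$ be the quotient of Haar measure on $\mathrm{Hom}(\pi_1\Sigma,G)$ by conjugation, and put $u_j=u(h_{\partial_j})$. The measure $\mu$ is obtained from $\mu_0$ on multiplying by $\prod_j\delta(c_jh_{\partial_j}c_j^{-1}A_j^{-1})\,dc_j$. By \eqref{weyl} it is enough to show that
\[\mu_0=\Big|\frac{\omega^d}{d!}\wedge du_1\wedge\dots\wedge du_n\Big|.\]
Both sides come from rational forms of top degree on the $SL(2,\bc)$ character variety, which is irreducible. So we need only check the identity for Fuchsian representations with geodesic boundary.

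For a pair of pants, apply \eqref{weyl0} to two of the boundary holonomies. If their axes are a distance $\rho$ apart, then their relative position has measure $\sinh\rho\,d\rho$, as in \eqref{haar}. Since $u_3=4(\sinh\frac{\ell_1}2\sinh\frac{\ell_2}2\cosh\rho-\cosh\frac{\ell_1}2\cosh\frac{\ell_2}2)$,
\[\mu_0=16\sinh^2\tfrac{\ell_1}2\sinh^2\tfrac{\ell_2}2\sinh\rho\,d\ell_1\,d\ell_2\,d\rho=du_1\,du_2\,du_3.\]
By \eqref{weyl}, gluing two boundary curves with twist $\tau=\ell x$ replaces $du\,du'$ by $du\,dx/S(\ell)=d\ell\,d\tau$. The identity now follows from Wolpert's formula.
\end{proof}

\subsection{Finiteness of the volume}

For a geodesic segment $e$ of length $\ell_e$, put $\lambda_e=\sinh(\ell_e/2)$.

\begin{lemma}\label{delaunay}
Let $\Sigma'$ be a closed hyperbolic surface with at least one cone point, together with disjoint geodesic segments between cone points, called slits, of length at most $B$. Then $\Sigma'$ has a geodesic triangulation with vertices the cone points, which contains the slits, and in which the sides of each triangle can be ordered so that
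\begin{equation}\label{good}
\lambda_1\leq\lambda_2\leq\lambda_3\leq\lambda_2+\cosh(B/2)\lambda_1.
\end{equation}
\end{lemma}
\begin{proof}
Extend the slits to a maximal collection of geodesic segments between cone points with disjoint embedded interiors. This is a triangulation. Indeed, a complementary region that is not a disc free of cone points contains a shortest essential arc between vertices, and a disc with more than three vertices has a diagonal.

Develop a triangle $t$ in the hyperboloid model, and let $f_t$ be the linear function equal to $1$ at its vertices. The region $D_t=\{f_t\leq1\}\subset\bh$ is strictly convex, and is bounded by a circle, a horocycle or an equidistant curve. The $f_t$ define a continuous function $f>0$ on $\Sigma'$, which equals $1/\cosh(\ell_e/2)$ at the midpoint of an edge $e$.

Let $e$ be an edge which is not a slit, and develop the adjacent triangles $t,t'$ side by side. Call $e$ \emph{bad} if $f_t<1$ at the vertex of $t'$ opposite $e$. Since $f_t-f_{t'}$ vanishes on $e$, this condition is symmetric in $t$ and $t'$. The doubled edge of a self-folded triangle is never bad: such a triangle is isosceles, and on a circle about its apex $f_t$ increases with the angle from the bisector. If $e$ is bad then $t\cup t'\subset D_t$, so this quadrilateral is strictly convex and $e$ can be flipped. On each new triangle, the new linear function is at least $f_t$ and $f_{t'}$ at the vertices. Hence the flip increases $f$, strictly at some point. It follows that the edge lengths stay bounded under repeated flips and that no triangulation recurs. There are finitely many segments of bounded length between cone points, so we reach a triangulation with no bad edge.

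If $D_t$ is a disc, then the $\lambda_e$ are proportional to the sides of a Euclidean triangle, so $\lambda_3\leq\lambda_1+\lambda_2$. Otherwise, exactly one of the three parts of $D_t$ cut off by the sides of $t$ is unbounded, namely the part beyond the longest side $e$. If $e$ is not a slit then $f_{t'}\leq f_t$ beyond $e$, so $D_{t'}$ contains this unbounded part. Thus $D_{t'}$ is not a disc, and $t'$ has a side longer than $e$. Repeating this we must arrive at a slit. Hence the sides of $t$ have length at most $B$, and $\ell_3\leq\ell_1+\ell_2$ gives $\lambda_3-\lambda_2\leq\frac12\ell_1\cosh(B/2)\leq\lambda_1\cosh(B/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We first close up the surface. Fold each boundary geodesic in half, starting from any point, to get a slit between two cone points of angle $\pi$. Cut off each cusp along a geodesic loop of a fixed small length $b$, and fold the loop in half at its corner. This gives a slit between a cone point of angle $\pi$ and one of a fixed angle in $(\pi,2\pi)$. The construction is possible on a subset $\modm_b\subset\mhyp(\bL)$, and these subsets exhaust the moduli space as $b\to0$. We will bound the volume of $\modm_b$ independently of $b$. The slits have length at most $B=1+\max\mathrm{Re}\,L_j$.

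Fix one of the finitely many combinatorial types of triangulation with slits. Let $X$ be the set of vectors $(\lambda_e)$ which satisfy \eqref{good} and define a closed surface with the required cone angles and slit lengths. It is semialgebraic, of complexity bounded in terms of $g$ and $n$, and so are the semialgebraic sets and maps constructed below, see \cite{BCRRea}. Unfolding defines a map $q:X\to\mhyp(\bL)$, and by Lemma~\ref{delaunay} the images of these maps cover $\modm_b$. The geometry near the slits is constant on $X$, so tangent vectors are represented by cocycles which vanish near the slits. Goldman's form is the cup product of such cocycles. Hence $q^*\omega$ is the Goldman form of the closed cone surface.

Next we calculate this form. For an edge $e$, let $X_e\in\bc^*$ be the cross-ratio of the four vertices of the two adjacent triangles, developed in $\bh\subset\bc\mathbb{P}^1$. The vertices are fixed points of the holonomy around the cone points, so the $X_e$ are the complex shear coordinates of the holonomy. In these coordinates the Goldman bracket is $\{\log X_e,\log X_f\}=c\,\varepsilon_{ef}$, where $c\neq 0$ is a real constant and $\varepsilon_{ef}$ is the signed number of corners between $e$ and $f$, see \cite{FGoMod} and \cite[Theorem 7.2]{BKoExt}. So on a symplectic leaf $d\log X$ takes values in $(\mathrm{im}\,\varepsilon)\otimes\bc$, and the symplectic form is a real constant times $\Omega(d\log X,d\log X)$, where $\Omega$ is the real skew form on $\mathrm{im}\,\varepsilon$ given by $\Omega(\varepsilon v,\varepsilon w)=v^T\varepsilon w$.

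Two points $z,w\in\bh$ joined by $e$ satisfy $|z-w|=2\lambda_e\sqrt{\mathrm{Im}\,z\,\mathrm{Im}\,w}$. Hence $\log|X|=\pm\varepsilon\log\lambda$. Since $\omega$ is real, taking real parts gives
\begin{equation}\label{penner}
q^*\omega=c'\sum_{\text{triangles}}d\log\frac{\lambda_1}{\lambda_2}\wedge d\log\frac{\lambda_3}{\lambda_2}+\sum_{e,f}c_{ef}\,d\arg X_e\wedge d\arg X_f
\end{equation}
where the sides of each triangle are taken in cyclic order and the constants depend only on the combinatorial type. Reordering the sides of a triangle changes its term only by a sign.

Finitely many squared traces of the holonomy of the unfolded surface define a semialgebraic map $\chi$ on $X$ which determines the character up to finite ambiguity. Its image has dimension at most $2d$. Holonomy is locally injective, so $q$ is constant on each connected component of a fibre of $\chi$. Take a cylindrical decomposition of the graph of $\chi$ over its image, and a section of each cell. This gives a semialgebraic set $X'\subset X$ of dimension at most $2d$ with $q(X')=q(X)$. It remains to bound $\int_{X'}|q^*\omega^d|$.

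Expand $q^*\omega^d$ using \eqref{penner}. Each term is a constant times the pull-back of Lebesgue measure by a map from $X'$ to a product of circles and of at most $d$ planar regions. By \eqref{good} each planar region has area at most
\[6\int_0^1\log\big(1+v\cosh(B/2)\big)\frac{dv}{v}=O(B^2).\]
The map is semialgebraic in the coordinates $\lambda_e/\lambda_f$ and $X_e/|X_e|$, so the number of isolated points in its fibres is bounded in terms of $g$ and $n$. By the area formula, each term contributes at most $C_{g,n}B^{2d}$.
\end{proof}

\section{Decomposition along geodesic rays}\label{sec:rays}

In this section we define the terms of \eqref{main} and prove Theorem~\ref{formula}. Put $\alpha_j=\theta_j/N_j<\pi$.

\subsection{Ray diagrams}\label{sec:diagrams}

On a framed surface, the rays from the $j$th cone point leave at angles $0,\alpha_j,...,(N_j-1)\alpha_j$ from the framing. Label all of the rays by $a=1,...,N$. A \emph{track} is a ray or a boundary geodesic. It is parametrised by arclength, from the cone point or from the framing respectively. The endpoint of a ray is called a \emph{junction}.

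\begin{definition}
A \emph{ray diagram} $\Gamma$ of genus $g$ consists of the following data.
\begin{enumerate}[label=(\roman*)]
\item For each ray $a$, a track $c(a)$ on which it ends, together with a side of $c(a)$ if $c(a)$ is a ray. We allow $c(a)=a$.
\item For each track, a linear order on the rays that end on it.
\end{enumerate}
These data make the union of the tracks into a ribbon graph. Its \emph{cycles} are its boundary circles other than the outer sides of the boundary geodesics. Each cusp also counts as a cycle.
\begin{enumerate}[label=(\roman*),start=3]
\item A partition of the cycles into \emph{faces} $F$, and a genus $g_F$ for each face, such that attaching the faces gives a connected surface of genus $g$.
\end{enumerate}
The polyhedron $\Delta_\Gamma$ consists of all $(t_a,s_a,\beta_a)_{a=1}^N$ with $t_a>0$ and $0<\beta_a<\pi$, such that the $s_a$ on each track lie between $0$ and the length of the track, in the given order, and such that
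\begin{equation}\label{timing}
s_a<t_a\qquad\text{whenever }c(a)\text{ is a ray}.
\end{equation}
\end{definition}

A face with $n_F$ cycles is \emph{stable} if $2g_F-2+n_F>0$. Otherwise it is a disc or an annulus.

A point of $\Delta_\Gamma$ determines $N_j$ corners of angle $\alpha_j$ at the $j$th cone point, and two corners at the junction $a$, of angle $\beta_a$ to the left of the ray and $\pi-\beta_a$ to its right. A cycle with no corner is a cusp or a boundary geodesic that no ray meets. We give it the length $\ell=L_j$ and put $u=4\cosh(L_j/2)$. Any other cycle is a \emph{polygon}, that is, a cyclic sequence $\gamma=(\phi_1,x_1,...,\phi_m,x_m)$ of angles $\phi_i\in(0,\pi)$ and side lengths $x_i>0$. Its holonomy is
\[h_\gamma=\sR_{\pi-\phi_1}\sT_{x_1}\cdots\sR_{\pi-\phi_m}\sT_{x_m}.\]
We put $u=u(h_\gamma)$ and write $\ell$ for the translation length of $h_\gamma$.

Develop $\gamma$ periodically to a broken geodesic in $\bh$ which turns to the left. We say that $\gamma$
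\begin{itemize}
\item \emph{bounds a disc} if $h_\gamma=1$ and one period is a simple closed curve;
\item \emph{bounds a collar} if $h_\gamma$ is hyperbolic and each side projects to a non-trivial segment of the axis, pointing in the direction of translation;
\item \emph{bounds a cusp} if $h_\gamma$ is parabolic and the same holds for the projection to an invariant horocycle.
\end{itemize}
In the last two cases the broken geodesic is properly embedded and locally convex. So it bounds an invariant convex region, which contains the axis, respectively a horodisc. Conversely, the boundary of such a region projects monotonically. The \emph{collar} is the quotient of the strip between $\gamma$ and the axis. In each of the three cases, the surface that $\gamma$ bounds is determined by $\gamma$.

\begin{definition}\label{weights}
The weight of a face is
\[W_F=\begin{cases}
W_{g_F,n_F}(\ell_1,...,\ell_{n_F})&\text{if $F$ is stable,}\\
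\delta(u_1-u_2)/S(\ell_1)&\text{if $F$ is an annulus,}\\
\delta(h_\gamma)&\text{if $F$ is a disc,}
\end{cases}\]
restricted to the following set, and zero elsewhere. The polygon of a disc must bound a disc. The polygon of an annulus whose other cycle is a cusp must bound a cusp. Every other polygon must bound a collar.
\end{definition}

The delta functions are transverse on this set, as the proof of Proposition~\ref{gluing} will show.

\subsection{The volume formula}

Theorem~\ref{formula} is a consequence of Lemma~\ref{witten} and the following two propositions.

\begin{proposition}\label{generic}
For every $\Sigma\in\mhyp(\bL)$ and almost every framing, the stopped rays form a ray diagram $\Gamma$ with parameters in $\Delta_\Gamma$.
\end{proposition}
\begin{proof}
For the moment, continue each ray as far as possible. Only countably many directions lead to a cone point or run out of a cusp, and we discard them.

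We show that almost every ray reaches the boundary or crosses itself, by the argument of Birman and Series \cite{BSeGeo}. Cut off the cusps along loops so short that any remaining ray which crosses one of them crosses itself. Triangulate the rest of $\Sigma$ geodesically, with the cone points among the vertices, and discard the rays through vertices. A segment of length $t$ crosses $O(1+t)$ edges. If it is simple, then the sequence of edges is determined by the number of times it cuts each corner of each triangle, together with the positions of its first and last crossings among all crossings. So the number of sequences grows polynomially in $t$. Two rays with the same initial corner and the same sequence develop to segments of length $t$ which start at the same point and end in the same triangle. Their directions therefore differ by $O(e^{-t})$. Letting $t\to\infty$ proves the claim.

Hence every ray stops. Rays meet transversally, since otherwise one of them would lead to a cone point. Almost surely no ray meets the framing of a boundary geodesic. It remains to exclude three events: two branches of rays reach a point at the same time, three branches pass through a point, or two branches meet on the boundary. Develop the branches from their common point. They arrive in different directions, so they start at distinct points $z_i\in\bh$. Now rotate the framings of all cone points by the same angle $\phi$. There are countably many developed configurations, so it is enough to show that in each of them the event occurs for isolated $\phi$.

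In the first event, the triangle with base $z_1z_2$ is isosceles. The rotation increases one base angle and decreases the other, so $\phi$ is isolated. For the other events, represent a geodesic by a real quadratic polynomial in $w$ whose roots are its endpoints. Concurrent geodesics have linearly dependent polynomials. The rotating geodesic through $z_i$ has the polynomial
\[c_ie^{-i\phi}(w-z_i)^2+\bar c_ie^{i\phi}(w-\bar z_i)^2,\qquad c_i\neq0.\]
The determinant of three of these is a trigonometric polynomial in $\phi$. Its extreme coefficient is a non-zero multiple of $(z_1-z_2)(z_2-z_3)(z_3-z_1)\neq0$. If instead the third geodesic is fixed, normalise it to have the polynomial $w$. The extreme coefficient is then a non-zero multiple of $z_1^2-z_2^2\neq0$. In both cases the zeros are isolated.
\end{proof}

\begin{proposition}\label{gluing}
Let $U_\Gamma\subset\widehat{\modm}_{g,n}(\bL)$ be the set of framed surfaces with ray diagram $\Gamma$. The push-forward of $\mu$ under $U_\Gamma\to\Delta_\Gamma$ is $\prod_FW_F\prod_a\sin\beta_a\,dt_a\,ds_a\,d\beta_a$.
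\end{proposition}
\begin{proof}
Cutting along the rays gives hyperbolic surfaces with no cone points whose boundaries are the cycles of $\Gamma$. Conversely, take a point of $\Delta_\Gamma$ and any such surfaces. They glue to a framed surface of type $\bL$ in which the tracks are geodesics. By \eqref{timing}, each ray passes a junction before the ray that ends there arrives. So the stopping rule recovers the given diagram and parameters. Thus the fibre of $U_\Gamma\to\Delta_\Gamma$ is the product over the faces of the spaces of surfaces with the given boundary.

All corners have angle less than $\pi$, so the universal cover of a face is a convex subset of $\bh$. This determines the three kinds of factor. A disc is unique, and exists exactly when its polygon bounds a disc. An annulus is a cusp, a collar, or a union of two collars of equal length, and is determined by a twist in $\br/\bz$. A stable face is the union of its convex core and one collar for each polygon. The foot of the perpendicular from a chosen corner of the polygon frames the core, so this factor is $\widehat{\modm}_{g_F,n_F}(\ell_1,...,\ell_{n_F})$.

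Now we calculate the measure. To the junction $a$ associate the path which runs along the ray $a$ and then back along $c(a)$ to its initial point. With respect to the initial vectors of the two tracks, its holonomy is
\[h_a=\sT_{t_a}\sR_\phi\sT_{-s_a},\qquad|\sin\phi|=\sin\beta_a.\]
It determines $(t_a,s_a,\beta_a)$, and $dh_a=\sin\beta_a\,dt_a\,ds_a\,d\beta_a$ by \eqref{haar}. Collapse to its initial point the part of each track up to the last junction that lies on it. The $N$ paths become disjoint arcs between base points, and they cut $\Sigma$ into the faces. Add further arcs which cut each face into discs, using one base point on each cycle, and apply \eqref{lattice}.

The first $N$ arcs give $\prod dh_a$, and the other factors can be grouped according to the faces. A disc gives $\delta(h_\gamma)$. An annulus with boundary holonomies $h,h'$ has one further arc, and gives $\delta(chc^{-1}h')\,dc$. By \eqref{weyl}, the integral of this over the twist is $\delta(u_1-u_2)/S(\ell_1)$. This step solves two of the three equations for $c$, so the remaining equations are still transverse. For a stable face, conjugate each boundary holonomy to its standard form. This multiplies the holonomies of the arcs in $F$ by elements that are constant on the fibre. The factors belonging to $F$ then form the measure \eqref{lattice} on $\widehat{\modm}_{g_F,n_F}(\ell_1,...,\ell_{n_F})$, which has total mass $W_F$ by Lemma~\ref{witten}.
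\end{proof}

\section{Large genus}\label{sec:large}

In this section we prove Theorem~\ref{large}. In large genus the rays typically have length of order $\sqrt g$. A face with long sides detects the angle at a cone point only through an additive constant in its boundary length, and this can be absorbed by lengthening the rays. We use this to compare $Z_g(\bL)$ with its value for small angles, where \ref{small} applies.

Fix $\bL$, with at least one cone point, and fix the $N_j$. Constants may depend on these but not on $g$. Every polygon has at most $3N$ corners. Write $V_{g,n}=V_{g,n}(\mathbf 0)$.

\subsection{Long polygons}

To a side of length $x$ between corners of angles $\phi$ and $\phi'$ associate the number
\[J=\sin\tfrac\phi2\sin\tfrac{\phi'}2-e^{-x}\cos\tfrac\phi2\cos\tfrac{\phi'}2.\]
By the formula for the angle of parallelism, $J<0$ exactly when there is a triangle with base $x$ and base angles $\phi,\phi'$.

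\begin{lemma}\label{long}
Given $K$ there is a constant $C_0$ such that the following holds for small $\epsilon>0$ and $r\geq C_0\log(1/\epsilon)$. Consider a chain $(\phi_1,x_1,...,x_{m-1},\phi_m)$ with $m\leq K$ and $\phi_i\in[\epsilon,\pi)$. Suppose that $x_i\geq r$ with at most one exception, and that the exceptional side has $|J|\geq\epsilon^3$. Let $\Pi=\prod_i\sin(\phi_i/2)$, with the two factors at the ends of the exceptional side replaced by $J$. Then $|\Pi|\geq\epsilon^{2K+3}$, and the matrix $M=\sR_{\pi-\phi_1}\sT_{x_1}\cdots\sT_{x_{m-1}}\sR_{\pi-\phi_m}$ satisfies
\begin{equation}\label{entry}
M_{11}=\Pi\,e^{(x_1+\dots+x_{m-1})/2}(1+O(\epsilon^2)).
\end{equation}
If the chain is closed up by a side $x_m\geq r$, then the resulting polygon bounds a collar if and only if $\Pi>0$. In that case
\begin{equation}\label{length}
\ell=x_1+\dots+x_m+2\log\Pi+O(\epsilon^2).
\end{equation}
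\end{lemma}
\begin{proof}
For $x\geq r$ we have $e^{-x/2}\sT_x=\mathrm{diag}(1,0)+O(e^{-r})$. The top left entry of $\sR_{\pi-\phi}$ is $\sin(\phi/2)$, and that of $e^{-x/2}\sR_{\pi-\phi}\sT_x\sR_{\pi-\phi'}$ is $J$. Multiplying out gives \eqref{entry}. In the same way $\tr(M\sT_{x_m})=\Pi\,e^{\sum x_i/2}(1+O(\epsilon^2))$, which is large and gives \eqref{length}.

If $\Pi<0$ then $J<0$. A convex region bounded by the developed polygon would then lie in a triangle, so the polygon does not bound a collar. If $\Pi>0$, increase all of the angles to $\pi$. This increases $J$, so the holonomy stays hyperbolic. The condition that every side projects forwards to the axis holds at the end of this path, and it is open. It is also closed. Indeed, it implies by convexity that no side lies on a geodesic which crosses the axis, so no side can become perpendicular to the axis in a limit. Hence it holds along the whole path.
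\end{proof}

We need two known results on Mirzakhani's polynomials. Write
\[V_{g,n}(\bL)=\sum_{\mathbf k}c_{g,n}(\mathbf k)\prod_j\frac{(L_j/2)^{2k_j}}{(2k_j+1)!}.\]
By \cite[Section 2]{AMoHig}, the coefficients are non-negative, decrease in each $k_j$, and satisfy $c_{g,n}(\mathbf k)=V_{g,n}(1+O_n(|\mathbf k|^2/g))$ uniformly in $\mathbf k$. Hence for fixed $\bL$ with no angle in $2\pi\bz$,
\begin{equation}\label{Wasymp}
W_{g,n}(\bL)=V_{g,n}(1+O(1/g)).
\end{equation}
By \cite[Theorem 1.2]{MZoTow}, for fixed $n$ the ratio of $V_{g,n}$ to
\begin{equation}\label{MZ}
(2g-3+n)!\,(4\pi^2)^{2g-3+n}/\sqrt{g+1}
\end{equation}
is bounded above and below by positive constants.

\begin{lemma}\label{decay}
On $\br_{\geq0}^n$ we have $-\frac12\leq\partial_{\ell_i}\log W_{g,n}\leq0$. Moreover, for every $p$,
\[W_{g,n}(\ell_1,...,\ell_n)\leq C_{n,p}\,V_{g,n}\Big(1+\frac{\max\ell_i}{\sqrt{g+1}}\Big)^{-p}.\]
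\end{lemma}
\begin{proof}
The function $W_{g,n}$ is the expectation of $c_{g,n}(\mathbf k)$, for independent $k_i$ with probabilities proportional to $(\ell_i/2)^{2k_i}/(2k_i+1)!$. These laws increase stochastically with $\ell_i$, so $W_{g,n}$ decreases. The lower bound holds because $V_{g,n}(\ell_1,...,\ell_n)$ increases and $S'/S\leq\frac12$.

For the decay, apply Theorem~\ref{formula} in genus $g+p$ to $(i\pi/2,0,...,0)$, with $2p$ rays. The total is $O(V_{g+p,n})$ by \ref{small} and \eqref{Wasymp}. Keep only the diagram in which, for each $i$, the ray $2i-1$ ends on itself and the ray $2i$ ends on the inner side of the resulting loop. The odd rays split a polygon in two and the even rays join the two again, so this diagram has a single polygon. Put it in one face with the cusps. This face has type $(g,n)$.

Restrict to $\beta_a\in[\pi/3,2\pi/3]$ and $0<s_1<s_2<t_1<t_2<s_3<\cdots$, with all gaps in $[cT,2cT]$, where $c$ is small enough that the perimeter is at most $T$. For large $T$ the polygon bounds a collar by Lemma~\ref{long}, and $\ell\leq T$. By monotonicity and \eqref{MZ},
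\[T^{4p}\,W_{g,n}(T,0,...,0)\leq CV_{g+p,n}\leq C'(g+1)^{2p}V_{g,n}.\]
Monotonicity and symmetry complete the proof.
\end{proof}

\subsection{Discs and annuli}

The \emph{shape} of a ray diagram is obtained by forgetting the genera of its stable faces. There are finitely many shapes, independently of $g$. Fix a shape, and let $k$ be $N$ minus the number of discs. Cutting along an arc raises the Euler characteristic by one, so
\begin{equation}\label{euler}
\sum_{F\text{ stable}}(2g_F-2+n_F)=2g-2+n-k.
\end{equation}
In particular, there is a stable face when $g$ is large. Let $\nu$ be the measure on $\Delta_\Gamma$ obtained from the integrand of \eqref{main} by replacing the weight of each stable face by $1$ wherever that weight is non-zero. It depends only on the shape. If $\nu\neq0$ then $k\geq1$, since the cores of the stable faces have smaller area than $\Sigma$.

\begin{definition}
A sequence of sets $E_g\subset\Delta_\Gamma$ is \emph{negligible} if
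\[\nu(E_g\cap\{\max t_a\leq T\})=O\Big(\frac{\log^2g}{g}\,T^{2k}\Big)\qquad\text{uniformly for }T\geq\sqrt g.\]
\end{definition}

For example, a bound $O(g^{-1}T^{2k})$ or $O(T^{2k-2}\log^2g)$ is enough.

\begin{lemma}\label{negligible}
A negligible sequence contributes $O(V_{g,n}\log^2g/g)$ to $Z_g(\bL)$, summed over all diagrams of the given shape.
\end{lemma}
\begin{proof}
Let $|\ell|$ be the largest length of a cycle of a stable face. Take one diagram of the given shape. Its term in \eqref{main} is finite by Theorem~\ref{finite}, and its stable weights are bounded below where $|\ell|\leq T$. Hence $\nu(|\ell|\leq T)<\infty$ for every $T$.

We need to pass from $\max t_a$ to $|\ell|$. A function is \emph{constructible} if it is a sum of products of globally subanalytic functions and logarithms of positive ones. Cluckers and Miller \cite[Theorem 1.3, Proposition 1.5]{CMiSta} proved that convergent parameter integrals of constructible functions are constructible. They also proved that if $f(X,Y)$ is constructible and tends to $0$ as $Y\to\infty$ for each $X$, then there are $c>0$ and a globally subanalytic function $\eta$ such that $|f(X,Y)|\leq Y^{-c}$ for $Y>\eta(X)$.

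In the coordinates $e^{t_a/2}$, $e^{s_a/2}$ and $\tan(\beta_a/4)$, the measure $\nu$ lives on a semialgebraic set. Its density is semialgebraic apart from the factors $1/S(\ell)$ of the annuli, which are constructible. So these results apply to
\[f(X,Y)=\nu\big(e^{|\ell|}\leq X,\ e^{\max t_a}>Y\big).\]
A globally subanalytic function of one variable grows at most polynomially. Hence there is a constant $A\geq1$ such that $\nu(|\ell|\leq T,\ \max t_a>AT)\leq1$ for large $T$. Since $k\geq1$, it follows that
\begin{equation}\label{ellbound}
\nu(E_g\cap\{|\ell|\leq T\})=O(T^{2k}\log^2g/g)\qquad\text{for }T\geq\sqrt g.
\end{equation}

By \eqref{MZ} and \eqref{euler}, the sum of $\prod_{F\text{ stable}}V_{g_F,n_F}$ over all choices of the genera is $O(g^{-k}V_{g,n})$. So by Lemma~\ref{decay} the contribution of $E_g$ is at most
\[Cg^{-k}V_{g,n}\int_{E_g}\big(1+|\ell|/\sqrt g\big)^{-2k-1}d\nu.\]
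Apply \eqref{ellbound} with $T=2^i\sqrt g$ and sum over $i\geq0$.
\end{proof}

To estimate $\nu$ we solve the constraints one face at a time. Consider the dual graph, whose vertices are the faces, with an edge for each junction joining the faces that contain its two corners. It is connected. Choose a spanning forest in which each tree contains exactly one stable face, its root. Each disc or annulus then has a \emph{special} junction, namely the edge to its parent. The other junctions are \emph{free}. Their number is $k$ minus the number of annuli.

\begin{lemma}\label{peel}
The measure $\nu$ can be integrated by first choosing the free junctions, with measure $\prod\sin\beta_a\,dt_a\,ds_a\,d\beta_a$, and then the special junctions, from the leaves towards the roots. The special junction of a disc has mass at most $1$. For an annulus, the length $\ell$ is determined by the earlier choices. Its special junction has mass $O(Te^{-\ell/C})$ on the set where each side of the polygon containing it lies in a given interval of length $T\geq1$ of its track.
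\end{lemma}
\begin{proof}
Base the holonomy of a polygon at the initial vector of the track of any one of its sides. It is then a word in fixed elements and the $h_a^{\pm1}$, with one letter $h_a^{\pm1}$ for each corner at the junction $a$. The special junction $a$ of a face $F$ has exactly one corner in $F$, on a polygon $\gamma$, and all other letters in the cycles of $F$ have already been chosen. So we may replace the variable $h_a$ by $h_\gamma$ without changing Haar measure. This deals with a disc. For an annulus the other cycle determines $\ell$, and $h_\gamma$ has the conjugation invariant measure $\delta(u-4\cosh\frac\ell2)\,dh/S(\ell)$.

Suppose first that $\ell$ is bounded. By Gauss-Bonnet, the collar or cusp bounded by $\gamma$ has area at most $3N\pi$. Let $z$ be the point of $\gamma$ closest to the axis, or deepest in the cusp. The equidistant curve or horocycle through $z$ bounds a region inside the collar or cusp, so it has length at most $\ell+3N\pi$. Hence $h_\gamma$ moves $z$ a bounded distance. As $z$ ranges over a unit interval of a track, $h_\gamma$ stays in a conjugate of a fixed compact set. The level sets of $u$ have uniformly bounded Leray measure in a compact set, since the only critical point of $u$ is non-degenerate and $\dim G=3$. Summing over the unit intervals gives $O(T)$.

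Now let $\ell$ be large. By \eqref{weyl0} the measure is $\ell\,d\kappa$. Some side projects onto a segment $|y|\leq\ell/6N$ of the axis. In Fermi coordinates $(y,\rho)$ this side is given by $\tanh\rho=c_1\cosh y+c_2\sinh y$, and $|\tanh\rho|<1$ forces $c_1,c_2=O(e^{-\ell/6N})$. So a unit tangent vector of the axis lies within $O(e^{-\ell/6N})$ of one of the side. For each unit interval of the track, such axes have $\kappa$-measure $O(e^{-\ell/3N})$. The total mass is $O(T\ell e^{-\ell/3N})$.
\end{proof}

From now on $\epsilon=1/g$ and $r=C_0\log g$, for a sufficiently large constant $C_0$. Let $I$ be a set of junctions.
\begin{itemize}
\item The \emph{marks} of $I$ are $0$, the $t_a$ for $a\in I$, and the $s_a$ for those $a\in I$ which end on a ray.
\item A \emph{coincidence} in $I$ is a pair of marks which differ by less than $r$, or a junction of $I$ on a boundary geodesic.
\item An \emph{$I$-side} is a side of a polygon with each of its ends at a cone point or at a junction of $I$.
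\item $I$ is \emph{transverse} if $\sin\beta_a\geq\epsilon$ for $a\in I$, and $|J|\geq\epsilon^3$ for each $I$-side between two different corners.
\end{itemize}
For the measure $\prod_{a\in I}\sin\beta_a\,dt_a\,ds_a\,d\beta_a$ on $\{t_a,s_a\leq T\}$, the sets where $I$ has at least one coincidence, has at least two coincidences, or is not transverse, have masses
\begin{equation}\label{masses}
O(rT^{2|I|-1}),\qquad O(r^2T^{2|I|-2}),\qquad O(\epsilon T^{2|I|})
\end{equation}
respectively. For the last bound, note that $J$ is a sinusoid in $\phi/2$ of amplitude at least $\sin(\phi'/2)\geq\epsilon/2$. This deals with a side whose two angles vary independently, or one of whose angles is $\alpha_j$. A side between the two corners of one junction has $J=\frac12(1-e^{-x})\sin\beta_a$, which is at least $\epsilon^3$ unless $x=O(\epsilon^2)$.

If $I$ has at most one coincidence, then at most one $I$-side is shorter than $r$. Indeed, a mark $s_a$ is a corner on only one side of its track. So two $I$-sides can join the same pair of marks only if this pair is $(0,t_a)$. But $t_a<r$ forces a second coincidence, either by \eqref{timing} or because $a$ ends on the boundary.

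\begin{proposition}\label{regular}
Outside a negligible set there are no discs, the set of all junctions is transverse, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is no annulus, and there is at most one coincidence.
\item There is one annulus. One of its cycles has no corner, and the other is the loop formed by a ray $a$ that ends on itself. The only possible coincidence is $(s_a,t_a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ be the set of free junctions. By Lemma~\ref{peel}, a free junction has mass $O(T^2)$ and an annulus has mass $O(T)$. So a shape with two or more annuli is negligible. By \eqref{masses} we may also assume that $I$ is transverse, that it has at most one coincidence, and that it has none if there is an annulus.

We will use the following estimate. Consider a polygon of perimeter $p$ with one corner at a special junction, of angle $\phi$ and between sides $x$ and $y$. Suppose that it has other corners, all at cone points or junctions of $I$. They form a chain as in Lemma~\ref{long}. The holonomy of the polygon is conjugate to $H\sR_{\pi-\phi}$, where $H=\sT_yM\sT_x$, and by \eqref{entry}
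\begin{equation}\label{H11}
|H_{11}|\geq\tfrac12\epsilon^{6N+3}e^{p/2}.
\end{equation}
If the polygon bounds a disc then $H$ is a rotation, so $|H_{11}|\leq1$ and $p<r$. A disc has at least three sides, and at most one $I$-side is shorter than $r$. Hence a disc which is a leaf of the forest is a triangle of perimeter less than $r$, and it requires a coincidence in $I$.

\medskip\noindent\textit{\underline{Case 1. There is no annulus.}}
If there is no disc then (a) holds. Otherwise some disc is a leaf, and so is a triangle of perimeter less than $r$. We will find two coincidences in $I$, which is a contradiction. At each junction corner of the triangle, one of the two adjacent sides is the final segment of its ray, and no side can play this role at both of its ends. The corners lie at different junctions, since the angles of a triangle sum to less than $\pi$.

Suppose that no corner is at a cone point. Then each side is the final segment of a ray which ends on the next side. The perimeter is $\sum(t_{c(a)}-s_a)=\sum(t_a-s_a)$, summed over the three junctions. Each term of the last sum is positive by \eqref{timing}, hence less than $r$. The two free junctions give two coincidences.

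Suppose that one corner is at a cone point. The two adjacent sides are initial segments of rays, and the other two corners are at junctions. At least one of these two rays ends on the third side. If the third side lies on a boundary geodesic then both of them do, and the free junction $a$ lies on the boundary and has $t_a<r$. If the third side lies on a ray, then \eqref{timing} shows that all marks at the corners are less than the perimeter. So the free junction $a$ has $s_a,t_a<r$. Either way there are two coincidences.

\medskip\noindent\textit{\underline{Case 2. There is one annulus.}}
Now $I$ has no coincidence, so no disc is a leaf and the annulus is a leaf. Let $\gamma$ be its polygon that contains its special junction $a$. If the other cycle is a polygon, then all of its sides have length at least $r$, so $\ell\geq r/2$ by \eqref{length}. By Lemma~\ref{peel} the junction $a$ has mass $O(\epsilon T)$, which is negligible. So we may assume that the other cycle has no corner, and $\ell=L_j$ for some $j$.

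Suppose that $\gamma$ has more than one corner. If its perimeter $p$ is less than $r$, then it lies within $r$ of a corner which has already been chosen, and $a$ has mass $O(r)$ by Lemma~\ref{peel}. If $p\geq r$, use $(x,y,\phi)$ as coordinates for $a$. The trace of $H\sR_{\pi-\phi}$ is a sinusoid in $\phi/2$ of amplitude $(2+\sum H_{ij}^2)^{1/2}\geq|H_{11}|$, which is large by \eqref{H11}. So the integral of $\delta(u-4\cosh\frac{L_j}2)$ over $\phi$ is $O(1/|H_{11}|)$, and by \eqref{H11} the integral of this over $x$ and $y$ is $O(1)$. Since $|I|=k-1$, both sets are negligible.

We are left with the case that $\gamma$ has one corner. Then $c(a)=a$, and $\gamma$ has a single side of length $t_a-s_a$, with $\cosh\frac{t_a-s_a}2\sin\frac\phi2=\cosh\frac{L_j}2$. The junction $a$ has the measure
\[\frac{\sin\phi\,d\phi\,ds_a}{2S(L_j)\sqrt{\cosh^2(L_j/2)-\sin^2(\phi/2)}}\leq d\phi\,ds_a.\]
So the set where $\sin\phi<\epsilon$, or where $s_a$ or $t_a$ is within $r$ of a mark of $I$, is negligible. Outside this set every $(I\cup\{a\})$-side except that of $\gamma$ has length at least $r$, and $I\cup\{a\}$ is transverse. If there is a disc, then the parent of the annulus is a disc with no other child. The estimate \eqref{H11}, with $I\cup\{a\}$ in place of $I$, shows that this disc has perimeter less than $r$. This is impossible, so (b) holds.
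\end{proof}

\subsection{Change of cone angles}

\begin{proof}[Proof of Theorem~\ref{large}]
Define $\bL'$ by keeping the real entries of $\bL$ and replacing each cone angle by $N_j\alpha_j'$, where $\alpha_j'\in(0,\pi)$ is given by
\begin{equation}\label{shift}
\sin(\alpha_j'/2)=e^{-\sigma}\sin(\alpha_j/2).
\end{equation}
Choose the constant $\sigma>0$ large enough that all of the new cone angles are less than $\pi$. By \ref{small} and \eqref{Wasymp}, $Z_g(\bL')=V_{g,n}(1+O(1/g))$. Using \eqref{Wasymp} again for $\bL$, it is enough to prove that
\begin{equation}\label{goal}
Z_g(\bL)-Z_g(\bL')=O(V_{g,n}\log^2g/g).
\end{equation}

Apply Theorem~\ref{formula} to $\bL$ and $\bL'$ with the same $N_j$, so that the ray diagrams are the same. By Lemma~\ref{negligible} we may restrict both sums to the configurations in Proposition~\ref{regular}. For $\bL'$ we use the threshold $r+\sigma$ in place of $r$ for coincidences with the mark $0$, which changes only a negligible set. Let $\Phi$ be the translation that adds $\sigma$ to every non-zero mark.

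\medskip\noindent\textit{\underline{Case 1. No coincidence involves the mark $0$.}}
The map $\Phi$ matches these configurations for $\bL$ with those for $\bL'$. It preserves \eqref{timing}, the measure $\prod\sin\beta_a\,dt_a\,ds_a\,d\beta_a$, and the weight of the annulus if there is one. A polygon with no corner at a cone point is unchanged. In any other polygon, each angle $\alpha_j$ is replaced by $\alpha'_j$, and the two adjacent sides, which are longer than $r$, are lengthened by $\sigma$. Lemma~\ref{long} applies to both polygons. By \eqref{shift}, neither the sign of $\Pi$ nor the quantity $\sum x_i+2\log|\Pi|$ changes. So one polygon bounds a collar exactly when the other does, and their lengths differ by $O(g^{-2})$. By Lemma~\ref{decay}, the two contributions agree up to a factor $1+O(g^{-2})$. The contribution for $\bL'$ is at most $Z_g(\bL')=O(V_{g,n})$, so they differ by $O(V_{g,n}/g^2)$.

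\medskip\noindent\textit{\underline{Case 2. The coincidence involves the mark $0$.}}
Here all faces are stable, and the coincidence is $s_a<r$ for a single junction $a$. It lies on a ray from the $j$th cone point, say. Fix the diagram and $a$, and let $y$ denote all of the parameters except $(s_a,\beta_a)$. After discarding a negligible set, $y$ ranges over the set $Y$ where $\sin\beta_b\geq\epsilon$ for $b\neq a$, and the marks other than $s_a$ are at least $2r$ apart and satisfy the inequalities of $\Delta_\Gamma$. For $\bL'$ it ranges over $\Phi(Y)$.

There is one short side. It has length $s_a$, and joins a corner of angle $\alpha_j$ to a corner of angle $\phi\in\{\beta_a,\pi-\beta_a\}$. By Lemma~\ref{long}, the remaining conditions are $s_a<r$, $\sin\phi\geq\epsilon$ and $J\geq\epsilon^3$, and these do not involve $y$. Now $J>0$ means $\tan\frac\phi2>e^{-s_a}\cot\frac{\alpha_j}2$. So, up to a factor $1+O(\epsilon)$, the mass of the allowed $(s_a,\beta_a)$ is
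\[\int_0^r\frac{2\,ds}{1+e^{-2s}\cot^2(\alpha_j/2)}=\log\Big(e^{2r}\sin^2\frac{\alpha_j}2+\cos^2\frac{\alpha_j}2\Big).\]
For $\bL'$ we replace $r$ by $r+\sigma$ and $\alpha_j$ by $\alpha_j'$. By \eqref{shift} the two masses agree up to a factor $1+O(\epsilon)$.

It remains to compare the weights. By \eqref{length}, the length of a polygon for $\bL$ at $y$ and its length for $\bL'$ at $\Phi(y)$ differ by $O(r)$, for any allowed values of $(s_a,\beta_a)$ on each side. Let $\iota:Y\to Y$ widen each gap between consecutive marks of $y$ by $C_1r$. This map is injective and preserves the measure, and it increases the perimeter of every polygon by at least $C_1r$. Take $C_1$ large enough to dominate the differences $O(r)$. Write $P(Y)$ and $P'(Y)$ for the contributions of $Y$ to $Z_g(\bL)$ and of $\Phi(Y)$ to $Z_g(\bL')$. The weights decrease in the lengths, by Lemma~\ref{decay}, so
\[P(\iota Y)\leq(1+O(\epsilon))P'(Y),\qquad P'(\iota Y)\leq(1+O(\epsilon))P(Y).\]
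On $Y\setminus\iota Y$ two marks of $y$ are within $(C_1+2)r$ of each other. Together with $s_a<r+\sigma$ this defines a set of mass $O(r^2T^{2N-2})$, which is negligible. Sum the two inequalities over all diagrams and all $a$, and use Lemma~\ref{negligible} and $\sum P'(Y)\leq Z_g(\bL')$. This proves \eqref{goal}.
\end{proof}

Corollary~\ref{limit} follows from Theorem~\ref{large} and \eqref{Wasymp} when no angle lies in $2\pi\bz$. Otherwise both of its sides are zero.

\appendix

\section{A single ray}\label{oneray}

In this appendix we evaluate the simplest term of \eqref{main}, as a check on the normalisation. Let $L_1=i\theta$ with $\theta<\pi$, let $L_2,...,L_n$ be real, and take $N=1$.

Suppose that the ray ends on itself, with parameters $t,s$ and with angle $\beta$ inside the loop. There are two polygons, $(\beta,t-s)$ and $(\theta,t,\pi-\beta,s)$. Their lengths $x$ and $y$ are given by
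\[X:=\cosh\tfrac x2=\sin\tfrac\beta2\cosh\tfrac{t-s}2,\qquad Q:=\frac{\cosh\frac y2+X\cos\frac\theta2}{\sin\frac\theta2}=\cos\tfrac\beta2\cosh\tfrac{t+s}2.\]
Put $w=\sin^2(\beta/2)$. The condition $s>0$ becomes $w>X^2/(X^2+Q^2)$, and
\[\sin\beta\,dt\,ds\,d\beta=\frac{\sinh\frac x2\sinh\frac y2}{\sin\frac\theta2}\,\frac{dx\,dy\,dw}{\sqrt{(X^2-w)(Q^2-1+w)}}.\]
The integral over $w$ is
\[K(x,y)=2\arctan\frac{Q}{\sinh(x/2)}-2\arctan\frac{Q}{\cosh(x/2)}.\]
There are two diagrams with a single face, since the ray can end on either side of itself. Together they contribute
\[\frac1\theta\int_0^\infty\!\!\int_0^\infty K(x,y)\,V_{g-1,n+1}(x,y,L_2,...,L_n)\,xy\,dx\,dy\]
to \eqref{main}. To symmetrise the kernel, take arguments in the identities
\begin{align*}
\sin\tfrac\theta2\,\big(\sinh\tfrac x2+iQ\big)&=2i\cosh\tfrac{x+y-i\theta}4\cosh\tfrac{x-y-i\theta}4,\\
\sin\tfrac\theta2\,\big(\cosh\tfrac x2+iQ\big)&=i\big(\cosh\tfrac y2+e^{-i\theta/2}\cosh\tfrac x2\big).
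\end{align*}
This gives
\[K(x,y)+K(y,x)=-2i\log\frac{e^{i\theta/2}+e^{(x+y)/2}}{e^{-i\theta/2}+e^{(x+y)/2}}=-i\,\mathcal D(i\theta,x,y)\]
where $\mathcal D$ is the function in Mirzakhani's identity \cite{MirSim}. Hence these diagrams give exactly the non-separating term of her recursion, evaluated at $L_1=i\theta$.

\end{document}
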